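# One curve suffices: a short proof of Park's theorem on algebraic cycles and the additive dilogarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a hypothesis on the regulator, J. Park described Cathelineau's four-term sequence and four-term functional equation in terms of additive higher Chow cycles. His generators are sums of 35 terms. We prove his theorem with the single rational curve
$$C_a=\Big(x,\ x,\ \frac{(1-ax)(1-(1-a)x)}{1-x}\Big)$$
as generator. The functional equation becomes a telescoping sum. The argument gives an unconditional statement about cycles, of which Park's theorem is an immediate consequence. We include short proofs of the two classical results that the original proof quotes. A final, independent section shows that Park's hypothesis fails for the definitions as printed, which is why the unconditional form matters.

## 1. Statements and previous work

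### 1.1. Definitions

Let $k$ be an algebraically closed field of characteristic $0$. We use the definitions of [P1].

Put $\Diamond_n=\mathbb A^1\times(\mathbb P^1\setminus\{1\})^n$, with coordinates $(x,t_1,\dots,t_n)$. Its faces are obtained by setting some of the $t_i$ equal to $0$ or $\infty$. An irreducible closed subvariety $V\not\subset\{x=0\}$ is *admissible* if it meets all faces properly, its intersections with the codimension one faces have admissible components, and it satisfies the following *modulus condition*. Let $\overline V$ be the normalization of the closure of $V$ in $\mathbb A^1\times(\mathbb P^1)^n$. Then for each prime divisor $Y\subset\overline V$ over $x=0$ there is an index $i$ with
$$\operatorname{ord}_Y(1-t_i)\ge 2\operatorname{ord}_Y x. \tag{1}$$

Let $Z_d$ be the group of admissible $d$-cycles on $\Diamond_{d+1}$, modulo cycles pulled back along a projection that forgets some $t_i$. The boundary $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty)$, given by intersection with the faces, defines a complex $Z_2\to Z_1\to Z_0$. Set
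$$ACH_1(k,2)=\ker(\partial|_{Z_1})/\partial Z_2,\qquad ACH_0(k,1)=Z_0/\partial Z_1 .$$
The group $k^\times$ acts by $\lambda*(x,t_1,\dots,t_n)=(x/\lambda,t_1,\dots,t_n)$.

The *regulator* $R:Z_1\to k$, written $R_2$ in [P1], sends a curve $C$ to the sum over the points $p\in\overline C$ with $x(p)=0$ of
$$\operatorname{res}_p\frac{1-t_1}{x^3}\frac{dt_2}{t_2}\qquad\text{or}\qquad-\operatorname{res}_p\frac{1-t_2}{x^3}\frac{dt_1}{t_1}, \tag{2}$$
according as (1) holds at $p$ for $i=1$ or $i=2$. If it holds for both, both forms are regular at $p$.

Let $N\subset Z_1$ be generated by the following curves, parametrized by $x$ and $t$ respectively:
$$\Big(x,\ \frac{(1-ux)(1-vx)}{1-(u+v)x},\ c\Big),\qquad \Big(\frac1u,\ t,\ \frac{c(t-d)}{t-cd}\Big)\qquad(u,v,c,d\in k^\times).$$
They are empty when $c=1$. Park's group $T\mathcal P^{cy}(k)$ is the $k^\times$-module
$$T=Z_1/(\partial Z_2+N).$$
We have $R(N)=0$, because $dt_2=0$ on the first curve and $x$ is a nonzero constant on the second.

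Write $\{u,c\}$ for the point $(1/u,c)\in Z_0$, read as $0$ if $u=0$ or $c=1$. The boundaries of the two curves are
$$\{u+v,c\}-\{u,c\}-\{v,c\},\qquad \{u,c\}+\{u,d\}-\{u,cd\}.$$
These are the defining relations of a tensor product. Hence $\{u,c\}\mapsto u\otimes c$ identifies $Z_0/\partial N$ with $k\otimes_{\mathbb Z}k^\times$, which is a $k$-vector space through its first factor. Let
$$\delta:Z_1\to k\otimes k^\times$$
be the map induced by $\partial$.

Finally, $\beta(k)$ is the $k$-vector space with generators $\langle a\rangle$, for $a\in k\setminus\{0,1\}$, and relations
$$L(a,b):=\langle a\rangle-\langle b\rangle+a\Big\langle\frac ba\Big\rangle+(1-a)\Big\langle\frac{1-b}{1-a}\Big\rangle=0\qquad(a\ne b).$$

### 1.2. The theorem

**Theorem 1** (Park [P1, Theorem 2.5]). *Assume*

> **(H)** *$R$ induces an isomorphism $ACH_1(k,2)\to k$.*

*Then the following hold.*

**(a)** *The sequence $0\to ACH_1(k,2)\to T\xrightarrow{\delta}k\otimes k^\times\to ACH_0(k,1)\to0$ is exact.*

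**(b)** *$ACH_1(k,2)\cong k$, $\ ACH_0(k,1)\cong\Omega^1_{k/\mathbb Z}$, and $T\cong k\oplus\beta(k)$.*

**(c)** *There are cycles $C_a\in Z_1$, for $a\in k\setminus\{0,1\}$, that generate $T$ as a $k^\times$-module and such that, for $a\neq b$, the cycle*
$$D_{a,b}:=C_a-C_b+a*C_{b/a}+(1-a)*C_{(1-b)/(1-a)}$$
*vanishes in $T$.*

Put $\epsilon(a)=a\otimes a+(1-a)\otimes(1-a)$, and let $\mathfrak b\subset k\otimes k^\times$ be the $k$-span of these elements. We deduce Theorem 1 from the following result, which does not assume (H).

**Theorem 2.** *Let $\Phi=(R,\delta):Z_1\to k\oplus(k\otimes k^\times)$. For $a\in k\setminus\{0,1\}$, let $C_a$ be the curve*
$$t_1=x,\qquad t_2=\frac{(1-ax)(1-(1-a)x)}{1-x}=1+\frac{a(1-a)x^2}{1-x}. \tag{3}$$

**(i)** *$C_a$ is admissible, and $\Phi(C_a)=(a(1-a),-\epsilon(a))$.*

**(ii)** *$\Phi(D_{a,b})=0$.*

**(iii)** *The image of $\Phi$ is $k\oplus\mathfrak b$, and it is generated by the elements $\Phi(\lambda*C_a)$.*

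**(iv)** *The kernel of $\Phi$ is $B+N$, where $B=\{Z\in Z_1:\partial Z=0,\ R(Z)=0\}$.*

Park asks of his generators that $R(C_a)=a(1-a)$ and $\delta C_a=\alpha\,\epsilon(a)$ for some $\alpha\in k^\times$. Part (i) gives this with $\alpha=-1$.

### 1.3. Previous work and what is new

Cathelineau [C] identified $\beta(k)$ with the kernel of $k\otimes k^\times\to\Omega^1_{k/\mathbb Z}$. Bloch and Esnault [BE] computed $ACH_0(k,1)$ and proved a $K$-theoretic analogue of Theorem 1. The function $t_2$ in (3) comes from their paper, as does the scaling argument used for (iii) [BE, Lemma 3.3]. They note that the cycle attached to their symbol does not meet the faces properly [BE, (4.19)].

The only earlier proof of Theorem 1 that I know is Park's. It starts from a curve whose boundary and regulator both need correcting. The boundary is corrected by 21 further terms. The regulator is then corrected by a separately constructed closed cycle with 13 terms, after rescaling by $\sqrt[3]{-2}$ and $\sqrt[3]{-18/7}$.

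The new point is that (3) has the right boundary and the right regulator simultaneously, so all these corrections can be dropped. Both invariants are expressed through one odd function $h$, which reduces the functional equation to $h(u)+h(-u)=0$.

I claim no priority for the shape of the curve. The curve $C_{1/2}$ is Park's auxiliary curve $\Gamma_1$, and Binda and Saito [BS, §9] use a graph cycle to bound Cathelineau's element in their study of Deligne regulators.

Section 2 contains the proof, and Section 3 reproves the results of [C] and [BE] that it needs. No result of [P1] or [P2] is used. The only theorems quoted in these two sections are the residue theorem on a curve and Hensel's lemma.

**A caveat.** Section 4 shows that (H) is false for the definitions as printed, so Theorem 1 is also vacuously true. Our proof makes no use of this. It shows that (a)–(c) hold unconditionally when $\partial Z_2$ is replaced by $B$ in the definitions of $ACH_1(k,2)$ and $T$. Hypothesis (H) serves only to say that $\partial Z_2=B$.

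## 2. The proof

Define $\ell:k\otimes k^\times\to\Omega^1_{k/\mathbb Z}$ by $\ell(u\otimes c)=u\,dc/c$. We use two classical facts, both proved in Section 3.

**Lemma A** ([C, Théorème 1]). *The map $\ell$ is surjective with kernel $\mathfrak b$, and $\langle a\rangle\mapsto\epsilon(a)$ defines an isomorphism $\beta(k)\cong\mathfrak b$.*

**Lemma B** ([BE, §6]). *$\ell\circ\delta=0$.*

### Proof of Theorem 2

**(i)** By (3), $t_2\equiv1\pmod{x^2}$, which is the modulus condition. For $x\in\mathbb A^1$, the zeros and poles of $t_1$ and $t_2$ are at $x=0,\ 1,\ 1/a,\ 1/(1-a)$. The first two points lie outside $\Diamond_2$, since $t_2(0)=1$ and $t_1(1)=1$. The last two are the zeros of $t_2$, counted with multiplicity, and lie on no other face. So $C_a$ is admissible, and
$$\delta C_a=a\otimes\frac1a+(1-a)\otimes\frac1{1-a}=-\epsilon(a),$$
$$R(C_a)=\operatorname{res}_{x=0}\frac{a(1-a)\,dx}{x^2(1-x)}=a(1-a).$$

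**(ii)** Put $\eta(u)=u\otimes u$, with $\eta(0)=0$. Then $\eta(uv)=u\eta(v)+v\eta(u)$, and therefore
$$\lambda\epsilon(a)=\eta(\lambda a)+\eta(\lambda-\lambda a)-\eta(\lambda). \tag{4}$$
The function $\eta$ is odd, because $u\otimes(-1)=\frac u2\otimes(-1)^2=0$. Hence so is
$$h(u)=\big(u^3/3,\ \eta(u)\big).$$
By definition, $R(\lambda*Z)=\lambda^3R(Z)$ and $\delta(\lambda*Z)=\lambda\,\delta Z$. Since $3a(1-a)=1-a^3-(1-a)^3$, part (i) and (4) give
$$\Phi(\lambda*C_a)=h(\lambda)-h(\lambda a)-h(\lambda-\lambda a).$$
Consequently
$$\begin{aligned}\Phi(D_{a,b})={}&[h(1)-h(a)-h(1-a)]-[h(1)-h(b)-h(1-b)]\\&+[h(a)-h(b)-h(a-b)]+[h(1-a)-h(1-b)-h(b-a)]\\={}&-h(a-b)-h(b-a)=0.\end{aligned}$$

**(iii)** By Lemmas A and B, $\Phi(Z_1)\subset k\oplus\mathfrak b$. The subgroup generated by the $\Phi(\lambda*C_a)$ projects onto $\mathfrak b$ by (i). It also contains
$$\Phi\big((2\lambda)*C_a\big)-2\,\Phi(\lambda*C_a)=\big(6\lambda^3a(1-a),\,0\big).$$
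Every element of $k$ is a cube, so this subgroup contains $k\oplus0$. It is therefore all of $k\oplus\mathfrak b$.

**(iv)** Clearly $\Phi$ kills $B$ and $N$. Conversely, suppose $\Phi(Z)=0$. As $\delta Z=0$, there is $Z'\in N$ with $\partial Z=\partial Z'$. As $R(Z)=R(Z')=0$, we have $Z-Z'\in B$. ∎

### Proof of Theorem 1

Hypothesis (H) gives $\partial Z_2=B$. By (iii) and (iv), $\Phi$ induces an isomorphism
$$T\cong k\oplus\mathfrak b .$$
Part (c) now follows from (ii) and (iii).

The group $ACH_1(k,2)=\ker\partial/B$ injects into $T$, because $R$ is injective on it and factors through $T$. Its image is $\ker\delta=k\oplus0$, because a cycle killed by $\delta$ is closed modulo $N$. Also $\operatorname{coker}\delta=Z_0/\partial Z_1=ACH_0(k,1)$. This proves (a), and shows that $ACH_1(k,2)\cong k$.

Finally, Lemma A gives $\mathfrak b\cong\beta(k)$ and $ACH_0(k,1)=(k\otimes k^\times)/\mathfrak b\cong\Omega^1_{k/\mathbb Z}$. This proves (b). ∎

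## 3. The two classical lemmas

Park quotes these results. We prove them to keep the paper self-contained. The proof of Lemma A uses homogeneous symmetric cocycles, in the spirit of Jessen, Karpf and Thorup [JKT]. The proof of Lemma B is a form of the residue argument of [BE]. From Section 2 we use only parts (i) and (ii), which did not depend on the lemmas.

### Proof of Lemma A

*The kernel of $\ell$.* The map $\ell$ is clearly surjective, and $\ell(\epsilon(a))=da+d(1-a)=0$. By (4) and oddness, $\eta$ is additive modulo $\mathfrak b$. So it is a derivation $k\to(k\otimes k^\times)/\mathfrak b$. The induced linear map on $\Omega^1_{k/\mathbb Z}$ sends $u\,dc/c$ to $u\otimes c$. Hence $\ker\ell=\mathfrak b$.

By Theorem 2(ii), $\langle a\rangle\mapsto\epsilon(a)$ is a well-defined surjection $\beta(k)\to\mathfrak b$. We construct a left inverse.

*Two symmetries.* The relation $L(a,b)-L(1-a,1-b)=0$ shows that $\langle a\rangle-\langle1-a\rangle$ is independent of $a$. Taking $a=1/2$ shows that it is zero.

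Next put $j(u)=\langle u\rangle+u\langle1/u\rangle$, so that $j(-1)=0$. For $a\ne0,\pm1$,
$$0=L(a,-a)+L(-a,a)=a\,j(-1)+(1-a)\,j\Big(\frac{1+a}{1-a}\Big).$$
Every $u\neq0,\pm1$ has the form $(1+a)/(1-a)$ for such an $a$. Thus $j$ vanishes identically.

*A cocycle.* Define $F(u,v)=(u+v)\langle u/(u+v)\rangle$ if $uv(u+v)\ne0$, and $F(u,v)=0$ otherwise. The definition and the two symmetries give
$$F(\lambda u,\lambda v)=\lambda F(u,v),\qquad F(u,v)=F(v,u),\qquad F(u+v,-v)=-F(u,v). \tag{5}$$
Moreover,
$$F(u,v)+F(u+v,w)=F(v,w)+F(u,v+w). \tag{6}$$
This is trivial if $uvw=0$, and it follows from (5) if one of $u+v$, $v+w$, $u+v+w$ vanishes. In the remaining case, scale so that $u+v+w=1$. Then (6) is the relation $L(u+v,u)=0$, whose last term is $F(w+v,-v)=-F(v,w)$.

*A splitting.* By (5) and (6), the operations
$$(u,m)+(v,n)=(u+v,\ m+n-F(u,v)),\qquad (u,m)(v,n)=(uv,\ un+vm)$$
make $k\times\beta(k)$ a commutative ring. Its projection to $k$ has square-zero kernel.

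This projection has a section that is a ring homomorphism. Indeed, all elements outside the kernel are units, so lifting a transcendence basis of $k/\mathbb Q$ gives a section over a purely transcendental subfield. The remaining extension is separable algebraic, so Hensel's lemma extends the section to $k$.

Write the section as $u\mapsto(u,s(u))$. Then $s(1)=0$ and
$$s(uv)=us(v)+vs(u),\qquad s(a)+s(1-a)=F(a,1-a)=\langle a\rangle .$$
So $u\otimes c\mapsto (u/c)\,s(c)$ is a well-defined $k$-linear map that sends $\epsilon(a)$ to $\langle a\rangle$. ∎

### Proof of Lemma B

Let $C$ be an admissible curve, with function field $K$ and smooth projective model $X$. Linear forms on $\Omega^1_{k/\mathbb Z}$ correspond to derivations $D:k\to k$. It therefore suffices to show that each $D$ pairs to zero with $\ell(\delta C)$.

Extend $D$ to $K$ and put
$$\theta=\frac{Dt_1}{t_1}\frac{dt_2}{t_2}-\frac{Dt_2}{t_2}\frac{dt_1}{t_1}\in\Omega^1_{K/k}.$$
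Let $z$ be a uniformizer at a point $p\in X$. Two extensions of $D$ differ by a multiple of $d/dz$, so $\theta$ does not depend on the extension. To compute at $p$ we may thus assume $Dz=0$. Then $D$ acts coefficientwise on $K\subset k((z))$, since it does so on $k(z)$ and $K/k(z)$ is finite separable.

Write $t_i=c_iz^{n_i}+\cdots$ with $c_i\neq0$. Then $\theta$ has at most a simple pole at $p$, with residue $n_2\,Dc_1/c_1-n_1\,Dc_2/c_2$. There are three cases.

* If $x(p)=\infty$, then $\theta/x$ is regular at $p$.
* If $x$ vanishes to order $e\geq1$ at $p$, then (1) gives $\operatorname{ord}_p\theta\ge2e-1\ge e$. Again $\theta/x$ is regular at $p$.
* If $x(p)\in k^\times$, then $n_1n_2=0$, because $C$ misses the codimension two faces. The point $p$ contributes $x(p)^{-1}\otimes c_1^{n_2}c_2^{-n_1}$ to $\delta C$. The image of this term under $\ell$ pairs with $D$ to give $\operatorname{res}_p(\theta/x)$.

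So the pairing of $D$ with $\ell(\delta C)$ is $\sum_{p\in X}\operatorname{res}_p(\theta/x)$. This is zero by the residue theorem. ∎

## 4. On the hypothesis (H)

Nothing above depends on this section.

In the terminology of [KP], condition (1) is the *sup* modulus condition. The *strong sup* condition requires one index $i$ to work for all divisors $Y$ of $\overline V$. The curves $C_a$ and the generators of $N$ satisfy both, and Sections 2 and 3 hold verbatim for either. Ünver [Ü, §4] has already shown by an example that the difference matters for regulators, and he uses the strong condition when comparing his regulator with Park's.

For $n=2,3$, let $G_n$ be the curve $(x,x^n,1-x^n)$. It satisfies both modulus conditions and meets no face of $\Diamond_2$, so $\partial G_n=0$. Let $R'$ be defined as in (2), with $x^2$ in place of $x^3$. Then
$$R(G_3)=-3,\qquad R(G_2)=0,\qquad R'(G_2)=-2. \tag{7}$$

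**Proposition 3.**

**(a)** *With the sup condition, $G_3$ is a boundary. So $R$ does not descend to $ACH_1(k,2)$.*

**(b)** *With the strong sup condition, $R$ and $R'$ vanish on $\partial Z_2$. So $G_2$ and $G_3$ are nonzero in $ACH_1(k,2)$, and $R$ is not injective on this group.*

*Proof.* **(a)** Put $v=1-t_2$ and $w=1-t_3$. Let $W\subset\Diamond_3$ be the surface
$$t_1=v,\qquad vw=x^3 .$$
Its closure is isomorphic to the hypersurface $vw=x^3$ in $\mathbb A^1\times\mathbb P^1\times\mathbb P^1$. The fibre over $x=0$ consists of the lines $v=0$ and $w=0$. Along the first, $\operatorname{ord}v=3\operatorname{ord}x$, and along the second, $\operatorname{ord}w=3\operatorname{ord}x$. So (1) holds.

On $W$ itself no $t_i$ equals $1$, so $v\ne0,1$ and $w\ne0$. The equation then forces $v,w\ne\infty$. Hence the only face that $W$ meets is $t_3=0$, and the intersection is $G_3$ with multiplicity one. So $W$ is admissible, $\partial W=-G_3$, and $R(\partial W)=3$.

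**(b)** Let $W$ be an admissible surface for the strong condition. Permuting the $t_i$ changes $R(\partial W)$ only by a sign, so we may assume that the distinguished index is $3$. Admissible curves with $x$ constant have regulator zero, so we may also assume that $x$ is nonconstant on $W$.

The generic fibre $X$ of the proper map $\overline W\to\mathbb A^1$ is a regular projective curve. Its field of constants $E$ is finite over $k(x)$. Since $t_3=1$ on the whole fibre over $0$, the zeros and poles of $t_3$ lie over finitely many values of $x$. Thus $t_3\in E$.

The components of $\partial W$ with $x$ nonconstant therefore come from the closed points $P\in X$ at which $t_1$ or $t_2$ has a zero or pole. They satisfy (1) in the coordinate $t_3$, because $(1-t_3)/x^2$ is regular near the fibre over $0$ of the normal surface $\overline W$. By proper intersection, at most one of $\operatorname{ord}_Pt_1$ and $\operatorname{ord}_Pt_2$ is nonzero. So
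$$\tau_P=\big(t_1^{\operatorname{ord}_Pt_2}\,t_2^{-\operatorname{ord}_Pt_1}\big)(P)$$
is the tame symbol of $t_1,t_2$ at $P$. Since residues commute with traces,
$$R(\partial W)=-\sum_y\operatorname{res}_y\Big(\frac{1-t_3}{x^3}\,d\log\prod_P \mathrm N_{k(P)/E}(\tau_P)\Big),$$
where $y$ runs over the places of $E$ above $x=0$. Weil reciprocity says that the product of the norms of the tame symbols is $1$. Hence $R(\partial W)=0$. The same argument applies to $R'$, and the remaining claims follow from (7). ∎

Part (a) shows that the vanishing $R\circ\partial=0$ stated in [P2, Theorem 3.1] fails for the sup condition. Park's separate assertion that $ACH_1(k,2)\ne0$ [P1, Theorem 1.10] relies on that vanishing, and I do not decide it for the sup condition. For the strong sup condition, part (b) proves it with the single curve $G_3$. This works over any field of characteristic $0$, since a boundary remains a boundary over the algebraic closure.

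## References

Numbering in [BE], [BS], [P1], [P2] and [Ü] refers to the arXiv versions.

[BE] S. Bloch and H. Esnault, *The additive dilogarithm*, Doc. Math., Extra Vol. (2003), 131–155; arXiv:math/0210138.

[BS] F. Binda and S. Saito, *Relative cycles with moduli and regulator maps*, J. Inst. Math. Jussieu 18 (2019), 1233–1293; arXiv:1412.0385.

[C] J.-L. Cathelineau, *Sur l'homologie de $\mathrm{SL}_2$ à coefficients dans l'action adjointe*, Math. Scand. 63 (1988), 51–86.

[JKT] B. Jessen, J. Karpf and A. Thorup, *Some functional equations in groups and rings*, Math. Scand. 22 (1968), 257–265.

[KP] A. Krishna and J. Park, *Moving lemma for additive higher Chow groups*, Algebra Number Theory 6 (2012), 293–326.

[P1] J. Park, *Algebraic cycles and additive dilogarithm*, Int. Math. Res. Not. (2007), rnm067; arXiv:math/0607220.

[P2] J. Park, *Regulators on additive higher Chow groups*, Amer. J. Math. 131 (2009), 257–276; arXiv:math/0605702.

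[Ü] S. Ünver, *Infinitesimal Chow dilogarithm*, J. Algebraic Geom. 30 (2021), 529–571; arXiv:1712.07341.
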